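# From the Sampling Threshold to Oracle Inference: Generalized Latent Factor Models with Missingness and Unbalanced Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $n\times p$ exponential-family factor model of rank $r$ whose entries are observed at random. Let $d=n\vee p$, and let $D$ be the effective number of observations per latent vector on the less well observed side. Huang and Gu (2026) obtained rowwise linear expansions for gradient descent when $n\asymp p$ and $D\gg(\log d)^{5r+6}$. We lower this requirement to $D\ge C\log d$, which is the optimal order, and remove the restriction on the aspect ratio. At this threshold, gradient descent on the unpenalized likelihood attains the minimax rate with no logarithmic loss and admits the same expansion. For very unbalanced matrices, we construct a polynomial-time bias correction of order $\log d$. Each factor is then estimated at the rate that would be available if the other factor were known. Every row is asymptotically normal with the oracle covariance, even when one dimension is exponentially larger than the other.

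## 1 Introduction

Item response data, recommender systems and language-model benchmarks produce discrete matrices that are sparsely observed and often far from square. In a generalized latent factor model, the entries $R_{ij}$ are independent with densities proportional to
$$
\exp\{R_{ij}M^*_{ij}-\Psi(M^*_{ij})\},\qquad M^*_{ij}=\zeta_j^*+X_i^{*\top}Y_j^*,\qquad X_i^*,Y_j^*\in\mathbb R^r .
$$
Each entry is observed independently with probability $\pi$, and $\Omega_{ij}$ indicates observation.

Put $m=n\wedge p$ and $d=n\vee p$. Let $\sigma^2$ be the scale of $\Psi''$, let $\sigma_r^*$ be the $r$th singular value of $X^*Y^{*\top}$, and let $\mu$ be the incoherence parameter. The difficulty of the problem is measured by the *effective degree*
$$
D=\min\{\pi m,\ \pi\sigma^2\sigma_r^{*2}/d\}.
$$
For a logistic model with factors of order one and success probabilities of order $q\le 1/2$, we have $D\asymp\pi qm$.

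### 1.1 The Sampling Threshold

Huang and Gu (2026), referred to below as HG, proved that warm-started gradient descent has a rowwise linear expansion in the score. Their main theorems assume bounded rank and condition numbers, and their hypotheses imply
$$
d\asymp m,\qquad D\gg\mu^5(\log d)^{5r+6}.
$$
For the rank-three model in their application, the exponent is $21$. The familiar obstruction, a row with no observations, disappears once $\pi m$ is a large multiple of $\log d$.

> *Question 1: Are optimal estimation and rowwise inference possible in polynomial time as soon as $D\ge C\log d$?*

### 1.2 Unbalanced Dimensions

Suppose $n\gg p$ and the signal is of order one. If $X^*$ were known, a row of $Y^*$ could be estimated with error $(\pi n)^{-1/2}$. Each $X_i^*$, however, is seen through only $\pi p$ observations, and plugging in its estimate typically creates a bias of order $(\pi p)^{-1}$. HG leave the sharp dependence on the two dimensions as an open problem.

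> *Question 2: Can each factor be estimated at its own oracle rate, whatever the aspect ratio?*

### 1.3 Main Contributions

We answer both questions affirmatively for bounded rank, condition numbers and incoherence. The first two results below also allow $\mu$ to grow.

1. **Estimation (Theorem 1).** If $D\ge C\mu^4\log d$, gradient descent converges linearly from every start within a constant root-mean-square distance of the truth. Its error matches the minimax lower bound, removing the factor $\sqrt{\log d}$ in HG's Theorem 1.
2. **Linear approximation (Theorem 2).** Under the same condition, the output has the expansion of HG's Theorem 2. Under HG's hypotheses, our remainder is smaller than the one stated there.
3. **All aspect ratios (Theorem 5 and Corollary 6).** A bias correction gives oracle rates and oracle limit laws for both factors, still under $D\ge C\log d$.
4. **Optimality (Proposition 3).** The threshold and the uniform rates for the two factors cannot be improved.

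**Paper organization.** Section 2 treats gradient descent, Section 3 its initialization, and Section 4 the bias correction and inference. Sections 5 and 6 discuss earlier work and limitations. The proofs are in the appendices.

## 2 Gradient Descent at the Threshold: Estimation and Linear Approximations

### 2.1 Notation

Let $\psi=\Psi'$ and $\tau=\sigma_r^*/\sqrt{np}$, and fix a reference level $\zeta_0$. We use the normalized parametrization
$$
M_{ij}=\zeta_0+\tau\Theta_{ij},\qquad \Theta_{ij}(\theta)=y_{j0}+x_i^\top v_j .
$$
In HG's convention $X^\top X=\omega Y^\top Y$, this means
$$
x_i=\omega^{-1/4}\sqrt{n/\sigma_r^*}\,X_i,\qquad v_j=\omega^{1/4}\sqrt{p/\sigma_r^*}\,Y_j,\qquad y_{j0}=(\zeta_j-\zeta_0)/\tau .
$$

We regard the indices $i$ and $j$ as the vertices on two sides of a bipartite graph, and set
$$
\theta_i=x_i,\quad z_i=(1,x_i),\qquad\qquad \theta_j=(y_{j0},v_j),\quad z_j=v_j .
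$$
For vertices $a,b$ on opposite sides, $\Theta_{ab}$ is affine in $\theta_a$ with gradient $z_b$. The number of vertices opposite to $a$ is $k_a$. The *short side* has $m$ vertices and the *long side* has $d$.

The symbol $\operatorname{av}$ denotes an average over the indicated side, or over all $np$ entries when applied to a matrix. With $|\cdot|$ the Euclidean norm, put
$$
\|\Xi\|^2=\operatorname{av}_i|\Xi_i|^2+\operatorname{av}_j|\Xi_j|^2,\qquad \|\Xi\|_\infty=\max_a|\Xi_a|.
$$
The same notation is used for vectors on one side. Gradients in $\theta$ refer to the inner product of $\|\cdot\|$.

The relevant scales are
$$
\varepsilon=\frac1{\sigma\tau\sqrt\pi},\quad \nu=\pi\wedge\varepsilon^{-2},\quad D=\nu m,\quad \delta=\frac{\varepsilon}{\sqrt m},\quad \lambda=\frac1{\sqrt D},\quad \chi=\lambda\sqrt{\log d}.
$$
The oracle standard error at vertex $a$ has order $\varepsilon/\sqrt{k_a}$. Finally, let
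$$
f(s)=\frac{\psi(\zeta_0+\tau s)}{\sigma^2\tau},\quad w_{ab}=f'(\Theta^*_{ab}),\quad W_{ab}=\frac{\Omega_{ab}}\pi,\quad G_{ab}=W_{ab}\,\frac{R_{ab}-\psi(M^*_{ab})}{\sigma^2\tau},
$$
and define the score and information at a vertex by
$$
g_a=\operatorname{av}_b G_{ab}z_b^*,\qquad H_a=\operatorname{av}_b W_{ab}w_{ab}z_b^*z_b^{*\top},\qquad \bar H_a=\mathbb EH_a .
$$

### 2.2 Model Assumptions

**Assumption 1 (Factors).** We have $\operatorname{av}_i x_i^*=0$ and $\operatorname{av}_i x_i^*x_i^{*\top}=\operatorname{av}_j v_j^*v_j^{*\top}=S$, where $I\preceq S\preceq\kappa I$. Also, $|z_a^*|^2\vee|\theta_a^*|^2\le\mu$ for every vertex $a$.

**Assumption 2 (Link).** On $[\zeta_0-5\mu\tau,\zeta_0+5\mu\tau]$,
$$
\sigma^2/\kappa_\psi\le\psi'\le\sigma^2,\qquad |\psi^{(k)}|\le\sigma^2k!\,L_\psi^{k-1}\quad(k\ge1),\qquad L_\psi\mu\tau\le C_\psi .
$$

**Assumption 3 (Effective degree).** $D\ge C_0\mu^4\log d$ for a sufficiently large constant $C_0$.

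Constants $c,C,C_0$ may depend on $r,\kappa,\kappa_\psi,C_\psi$. Assumptions 1–3 are in force unless stated otherwise. As in HG, the scale parameters used for tuning are taken as known.

*Remark.* HG's hypotheses imply these assumptions, with a $\mu$ of the same order. Their condition $\xi=O((\log d)^{r/2})$ gives $L_\psi\mu\tau=O(1)$. Their ratio $\bar\sigma/\underline c_\psi$ is at least a constant times $\sigma^{-1}\vee\tau$, so their signal condition gives $D\gg\mu^5(\log d)^{5r+6}$. We need no separate tail condition.

**Identifiability.** The predictor $\Theta$ is unchanged by the *gauge transformations* $\gamma=(A,u)$, which act by
$$
x_i\mapsto Ax_i+u,\qquad v_j\mapsto A^{-\top}v_j,\qquad y_{j0}\mapsto y_{j0}-u^\top A^{-\top}v_j .
$$
A *rotation* has $A$ orthogonal and $u=0$. If $\phi$ is a configuration of one side, its gauge images lie in the affine space $\phi+\mathcal T(\phi)$, where
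$$
\mathcal T(\phi)=\{(Bz_a(\phi))_a:\ B\text{ a matrix}\}.
$$

For a matrix $\Theta$, let $\mathfrak C(\Theta)$ be the parameter whose intercepts are the column means of $\Theta$. Its factors come from the rank-$r$ truncated SVD of the column-centered matrix, scaled so that $\operatorname{av}x_ix_i^\top=\operatorname{av}v_jv_j^\top$.

### 2.3 The Algorithm and Its Guarantees

Let
$$
L(\theta)=\frac{\varepsilon^2}{np}\sum_{i,j}\Omega_{ij}\{\Psi(M_{ij})-R_{ij}M_{ij}\},\qquad \mathcal K=\{\theta:\|\theta\|_\infty\le2\sqrt\mu\}.
$$

**Algorithm 1.** Take $\theta^0\in\mathcal K$, a small constant step size $\eta$, and $T\ge C\log(d+d/\varepsilon)$. Iterate
$$
\theta^{t+1}=\operatorname{Proj}_{\mathcal K}\{\theta^t-\eta\nabla L(\theta^t)\},
$$
and return $\theta^{\rm gd}=\mathfrak C(\Theta(\theta^T))$.

Write $\Delta=O\theta^{\rm gd}-\theta^*$, where the rotation $O$ minimizes $\|\Delta\|$. This is the alignment used by HG.

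**Theorem 1 (Estimation).** *There are a constant $c_\star>0$ and an event $\mathcal G$ of probability at least $1-Cd^{-10}$ on which the following holds. For every $\theta^0\in\mathcal K$ with $\min_O\|O\theta^0-\theta^*\|\le c_\star$, the projection is inactive after $C\log d$ iterations, and*
$$
\|\Delta\|\le C\delta,\qquad \|\Delta\|_\infty\le C\delta\sqrt{\mu+\log d}.
$$

The exponent $10$ can be replaced by any constant. The start may depend on the data in any way. In the original units, the first bound gives
$$
\omega^{-1/4}\|\hat XO-X^*\|_{\rm F}\vee\omega^{1/4}\|\hat YO-Y^*\|_{\rm F}\le \frac C\sigma\sqrt{\frac d{\pi\sigma_r^*}},
$$
which is the order of the lower bound in HG's Theorem 3.

**Theorem 2 (Linear approximation).** *In the setting of Theorem 1, fix a vertex $a$ and $1\le t\le11\log d$. On $\mathcal G$, outside an event of probability $Ce^{-t}$,*
$$
|\Delta_a-H_a^{-1}g_a|\le C\mu^{3/2}\,t\,\delta\lambda .
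$$

The term $H_a^{-1}g_a$ is HG's linear term in our coordinates. Taking $t=11\log d$ gives the uniform remainder $C\delta\mu^{3/2}(\log d)/\sqrt D$. This has HG's stated order $\delta/(\log d)^2$ once $D\ge\mu^3(\log d)^6$, for every fixed rank.

**Minimax lower bound.**

**Proposition 3.** *Suppose Assumptions 1 and 2 hold with $\mu=O(1)$. Consider a side with $s\ge C$ vertices and $k$ opposite vertices. Put*
$$
\eta_0=c\min\{1,\varepsilon\sqrt{(\log s)/k}\},
$$
*and obtain $\theta^{[a]}$ from $\theta^*$ by moving $\theta^*_a$ a distance $\eta_0$. For every estimator $\phi$ of this side, there is a vertex $a$ such that, with probability at least $1/2$ under $\theta^{[a]}$,*
$$
\inf_{\phi'\in\phi+\mathcal T(\phi)}\|\phi'-\theta^{[a]}\|_\infty\ge c\eta_0 .
$$

Thus a small uniform error on the long side requires $m/\varepsilon^2\gtrsim\log d$. Moreover, if $\pi\le1/2$ and $\pi m\le\frac12\log d$, then $(1-\pi)^m\ge1/d$, so some vertex has no observations with probability at least $1-1/e$. Both parts of the condition $D\gtrsim\log d$ are therefore needed.

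### 2.4 Proof Architecture

We analyze a stationary point first and the algorithm afterwards. After fixing the gauge, the loss is strongly convex on a small rowwise ball around $\theta^*$. A single leave-one-out comparison shows that its minimizer on this ball is interior and yields the expansion.

We then prove a deterministic contraction toward the gauge orbit of this point. The contraction needs only root-mean-square closeness and bounded rows. Consequently, neither the initializer nor the iterates require a leave-one-out analysis.

## 3 Constructing a Good Start

Let $\|\Theta\|_{\rm fac}=\min\{\|A\|_{2,\infty}\|B\|_{2,\infty}:\Theta=AB^\top\}$ be the max-norm. Following Cai and Zhou (2013), minimize $L$ as a function of the matrix $\Theta$ over $\|\Theta\|_{\rm fac}\le\mu$. This is a convex program with semidefinite constraints. Let $\Theta^0$ solve it to additive accuracy $\chi$.

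**Proposition 4.** *On $\mathcal G$, the point $\theta^0=\operatorname{Proj}_{\mathcal K}\mathfrak C(\Theta^0)$ satisfies $\min_O\|O\theta^0-\theta^*\|^2\le C\mu^2\chi\le c_\star^2$.*

## 4 Oracle Inference at Every Aspect Ratio

In this section $\mu=O(1)$, the letter $a$ ranges over the short side, and $b$ ranges over the long side. Theorem 2 gives $|\Delta_a|=O_P(\varepsilon/\sqrt d+\delta\lambda)$. The second term dominates this bound when $d/m\gg D$.

### 4.1 A Bias Correction of Logarithmic Order

For a power series $F$ in a vector $s$, define
$$
\mathsf DF(s)=\int_0^1\nabla F(ts)\,dt,\qquad\text{so that}\qquad F(s)=F(0)+s^\top\mathsf DF(s).
$$
For short-side configurations $\phi,\phi'$, let $\operatorname{Al}(\phi,\phi')$ be the point of $\phi+\mathcal T(\phi)$ nearest to $\phi'$ in $\|\cdot\|$.

**Algorithm 2.**

*Step 1: pilot.* Draw independent $Z_{ab}$, uniform on $\{0,2\}$. Run Section 3 and Algorithm 1 on the observed entries with $Z_{ab}=0$, whose sampling rate is $\pi/2$. Call the output $\tilde\theta$, and put $\tilde z=z(\tilde\theta)$ and $\tilde w_{ab}=f'(\Theta_{ab}(\tilde\theta))$.

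*Step 2: groups.* Let $K=\lceil\log d\rceil+1$, and let $J_0$ be the whole short side. For each $b$, use only $Z$ and $\tilde\theta$ to choose disjoint sets $J_1,\dots,J_K\subset\{a:Z_{ab}=2\}$ with
$$
|J_l|\ge cm(2^{-l}+K^{-1}),\qquad \operatorname{av}_{a\in J_l}\tilde z_a\tilde z_a^\top\succeq cI. \tag{1}
$$
Appendix D gives a greedy construction. We suppress $b$ in quantities indexed by $l$.

*Step 3: estimating function.* For a candidate short side $\phi$, define
$$
h_{ab}(s)=f(\Theta(\phi_a,\tilde\theta_b+s))-f(\Theta(\phi_a,\tilde\theta_b)),\qquad 
\xi_{ab}=W_{ab}\Big\{\frac{R_{ab}}{\sigma^2\tau}-f(\Theta(\phi_a,\tilde\theta_b))\Big\}.
$$
For $0\le l\le K$, with averages over $a\in J_l$, let
$$
B_l=\operatorname{av}Z_{ab}\tilde w_{ab}\tilde z_a\tilde z_a^\top,\qquad 
\hat\varphi_l=B_l^{-1}\operatorname{av}Z_{ab}\xi_{ab}\tilde z_a,\qquad 
A_l(s)=B_l^{-1}\operatorname{av}Z_{ab}\tilde z_a\,\mathsf Dh_{ab}(s)^\top .
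$$
Define the function $F_{ab}(s)=h_{ab}(s)-\tilde w_{ab}\tilde z_a^\top A_0(s)s$ and the operators $\mathsf T_lF=\hat\varphi_l^\top A_l^{-\top}\mathsf DF$. Set
$$
\hat h_{ab}=\tilde w_{ab}\tilde z_a^\top\hat\varphi_0+\sum_{l=1}^{K-1}(\mathsf T_l\cdots\mathsf T_1F_{ab})(0),\qquad 
\Phi_a(\phi)=\operatorname{av}_bZ_{ab}(\xi_{ab}-\hat h_{ab})\tilde z_b. \tag{2}
$$

*Step 4: iteration.* Let $\Pi$ be the orthogonal projection onto $\mathcal T(\tilde\theta)$ on the short side. Put $\mathsf M=\mathsf M_0+\Pi$, where
$$
(\mathsf M_0\Xi)_a=\operatorname{av}_bZ_{ab}\tilde w_{ab}\tilde z_b\Big\{\tilde z_b^\top\Xi_a-\tilde z_a^\top B_0^{-1}\operatorname{av}_{a'}Z_{a'b}\tilde w_{a'b}\tilde z_{a'}\tilde z_b^\top\Xi_{a'}\Big\}.
$$
Starting from the pilot, perform $T\ge C\log(d+d/\varepsilon)$ updates
$$
\phi\leftarrow\phi+\mathsf M^{-1}\{\Phi(\phi)-\Pi(\phi-\tilde\theta)\}.
$$
Call the result $\phi^{(1)}$.

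*Step 5: cross-fitting.* Repeat with $2-Z$ in place of $Z$ to get $\phi^{(2)}$. Return
$$
\check\theta=\tfrac12\{\phi^{(1)}+\operatorname{Al}(\phi^{(2)},\phi^{(1)})\}.
$$
If any step is undefined, return the pilot.

To see the idea, suppose that $\phi$ and $\tilde\theta_b+s$ are the true parameters. Then $\mathbb E\xi_{ab}=h_{ab}(s)$ and $\mathbb E\hat\varphi_l=A_l(s)s$. The groups are independent, so each term of the sum in (2) removes one more order of bias. The bias of $\hat h_{ab}$ is at most $(C|s|)^K$.

Only the $O(K^{r+1})$ Taylor coefficients of degree at most $K$ enter (2). Given the derivatives of $\psi$, the algorithm therefore uses polynomially many arithmetic operations.

### 4.2 Oracle Rates and Limit Laws

Put $\check\Delta=\operatorname{Al}(\check\theta,\theta^*)-\theta^*$ on the short side. This alignment removes the gauge transformation, which the data cannot identify.

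**Theorem 5.** *Suppose $\mu=O(1)$, $D\ge C\log d$ and $d/m\to\infty$. Then*
$$
\|\check\Delta\|=O_P\Big(\frac\varepsilon{\sqrt d}\Big),\qquad \|\check\Delta\|_\infty=O_P\Big(\varepsilon\sqrt{\frac{\log m}d}\Big).
$$
*For each short-side vertex $a$, we have $|\check\Delta_a-H_a^{-1}g_a|=o_P(\varepsilon/\sqrt d)$. Moreover,*
$$
\max_a|\check\Delta_a-H_a^{-1}g_a|=O_P\Big(\chi\,\varepsilon\sqrt{\frac{\log m}d}\Big).
$$

For example, let $\sigma\asymp\tau\asymp1$ and $n\gg p$, with only $\pi p\ge C\log n$. Theorems 1 and 5 give the following rates in normalized units.

| Parameter | Root-mean-square error | Largest row error |
|---|---|---|
| $X^*$ | $(\pi p)^{-1/2}$ | $\sqrt{\log n/(\pi p)}$ |
| $(\zeta^*,Y^*)$ | $(\pi n)^{-1/2}$ | $\sqrt{\log p/(\pi n)}$ |

The last column matches Proposition 3.

**Corollary 6.** *Suppose $\mu=O(1)$, $D\ge C\log d$ and $d\to\infty$. Use Algorithm 2 for the short side when $d/m>\sqrt D$, and Algorithm 1 in all other cases. At every vertex $a$ of either side, the aligned error $e_a$ satisfies*
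$$
\varepsilon^{-1}\sqrt{k_a}\,\bar H_a^{1/2}e_a\ \Rightarrow\ N(0,I).
$$

Here $k_a\bar H_a/\varepsilon^2$ is the Fisher information for $\theta_a$ when all other parameters are known.

## 5 Related Literature

HG is the closest work. We follow their idea of controlling nuisance terms by projecting the global score equation. Likelihood theory for nonlinear factor and network models is developed by Wang (2022), Li et al. (2023) and Tian, Sun and He (2026). Cui and Xu (2026a) analyze gradient descent through a convexifying penalty that depends on the truth, and we use a penalty of this kind. Cui and Xu (2026b) prove oracle efficiency for loadings in block-structured models when $n=o(p^2)$.

Our leave-one-out argument descends from Ma et al. (2020) and Chen et al. (2019). Rowwise projection follows Chen and Wainwright (2015) and Zheng and Lafferty (2016). The Hadamard-square argument for Proposition 4 is due to Heiman, Schechtman and Shraibman (2014).

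For the additive Rasch model, Peng et al. (2025) prove uniform consistency at the logarithmic threshold, and Yang and Ma (2024) eliminate subject effects by pairing. Those arguments use structure that is absent when the loadings are unknown.

Higher-order corrections for incidental parameters appear in Waterman and Lindsay (1996), Dhaene and Weidner (2023), and Bonhomme, Jochmans and Weidner (2024). A correction of fixed order accommodates polynomially many units relative to the observations per unit. Estimating Taylor terms by products over independent blocks is also an established idea; see Koltchinskii and Li (2023). Cross-fitting is as in Chernozhukov et al. (2018), and $\mathsf D$ is Leibenzon's division formula. Our contribution here is to control order $\log d$ with only $O(\log d)$ observations per unit and a growing number of target parameters.

## 6 Conclusion and Discussion

For bounded rank, condition numbers and incoherence, the condition $D\ge C\log d$ suffices for oracle estimation and inference at every aspect ratio.

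Several limitations remain. We do not track the dependence on $r,\kappa,\kappa_\psi$, as HG's supplement does. The factor $\mu^4$ is probably not optimal; see Cai, Lu and You (2026) for noiseless linear completion. Our initializer costs more than HG's double SVD, and our first $O(\log d)$ gradient steps use a projection. We do not determine whether their original pipeline reaches the same threshold.

## Appendix A. Preliminary Setups

Throughout, $1\le t\le11\log d$. By Assumption 3, $\mu^2\chi$ is smaller than any prescribed constant, and $\mu t\le\nu k_a$. Also $\delta\le\lambda$ and $\delta\lambda=\varepsilon/(\sqrt\nu\,m)$. On $[-5\mu,5\mu]$,
$$
\kappa_\psi^{-1}\le f'\le1,\qquad |f^{(k)}|\le k!\,(C/\mu)^{k-1}. \tag{3}
$$
The gradient is $\nabla_aL=\operatorname{av}_b\ell'_{ab}z_b$, where $\ell'_{ab}=W_{ab}\{f(\Theta_{ab})-f(\Theta^*_{ab})\}-G_{ab}$. We write
$$
\Theta(\theta+\Xi)=\Theta(\theta)+\mathcal A_\theta\Xi+q(\Xi,\Xi),\qquad (\mathcal A_\theta\Xi)_{ab}=z_b^\top\Xi_a+z_a^\top\Xi_b .
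$$
Here $q_{ij}(\Xi,\Xi')$ is the inner product of $\Xi_i$ with the $v$-part of $\Xi'_j$. Let $\mathcal A=\mathcal A_{\theta^*}$.

### A.1 Concentration

Say that a centered variable $\xi$ has *size* $s$ if $\mathbb E|\xi|^k\le k!\,s^k\nu^{1-k/2}$ for all $k\ge2$. The variable $W_{ab}-1$ has size $C\nu^{-1/2}$.

The cumulants of $E=R_{ab}-\psi(M_{ab}^*)$ of order $k\ge2$ are $\psi^{(k-1)}(M^*_{ab})$. Hence $\log\mathbb Ee^{uE}\le\sigma^2u^2$ for $|u|\le u_0=(2\sigma+2L_\psi)^{-1}$. Since $|x|^k/k!\le2(\cosh x-1)$ for $k\ge2$, we get $\mathbb E|E|^k\le4k!\,\sigma^2u_0^{2-k}$. Therefore $G_{ab}$ has size $C\varepsilon\le C\nu^{-1/2}$.

We use three standard inequalities.

- **Bernstein** (Pinelis, 1994, Theorem 3.3). For independent $\xi_l$ of size $s$ and fixed vectors $c_l$ in a Hilbert space, with probability at least $1-2e^{-t}$,
$$
\Big\|\sum\xi_lc_l\Big\|\le Cs\Big\{\Big(t\sum\|c_l\|^2\Big)^{1/2}+t\nu^{-1/2}\max\|c_l\|\Big\}. \tag{4}
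$$
- **Matrix Bernstein** (Tropp, 2012, Theorem 6.2). Let $X_l$ be independent centered symmetric $N\times N$ matrices with $\mathbb EX_l^k\preceq\frac{k!}2R^{k-2}V_l$ for $k\ge2$. Then $\lambda_{\max}(\sum X_l)\le C(\sqrt{u\|\sum V_l\|}+Ru)$ with probability at least $1-Ne^{-u}$.
- **Nemirovski** (Dümbgen et al., 2010). For independent centered $U_l\in\mathbb R^N$, $\mathbb E\|\sum U_l\|_\infty^2\le C\log(2N)\sum\mathbb E\|U_l\|_\infty^2$.

### A.2 Gauge directions

The tangent space to the gauge orbit at $\theta$ is
$$
T_\theta=\{\Xi:\ \Xi_i=Bx_i+u,\ \ \Xi_j=(-u^\top v_j,-B^\top v_j)\}.
$$
By invariance, $\mathcal A_\theta T_\theta=0$ and $\nabla L(\theta)\perp T_\theta$.

Let $P$ be the orthogonal projection onto $T_{\theta^*}$. An element of $T_{\theta^*}$ has norm comparable to $|B|+|u|$, and its sup norm is at most $C\sqrt\mu$ times as large. This fact and duality give
$$
\|P\Xi\|_\infty\le C\sqrt\mu\|\Xi\|,\qquad \|P\Xi\|\le C\sqrt\mu|\Xi_a|/m\quad\text{if $\Xi$ is supported at $a$}. \tag{5}
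$$
We also have
$$
\operatorname{av}(\mathcal A\Xi)^2\ge\|\Xi-P\Xi\|^2. \tag{6}
$$
To see this, subtract an element of $T_{\theta^*}$ so that $\operatorname{av}_i\Xi_iz_i^{*\top}=0$. Neither side of (6) changes. The cross term on the left now vanishes, and Assumption 1 bounds the remaining terms below by $\|\Xi\|^2$.

### A.3 The good event and local geometry

**Lemma 7.** *On an event $\mathcal G_0$ of probability at least $1-Cd^{-10}$:*

- *(a) $\operatorname{av}_bW_{ab}(1+|z_b^*|^2)\le C$ and $H_a\succeq cI$ for all $a$;*
- *(b) $\|G\|_{\rm op}+\|W-\mathbf 1\mathbf 1^\top\|_{\rm op}\le C\chi\sqrt{np}$;*
- *(c) $|\operatorname{av}[(W-1)(\mathcal A\Xi)^2]|\le C\sqrt\mu\chi\|\Xi\|^2$ for all $\Xi$;*
- *(d) $\|g\|\le C\delta$.*

*Proof.* By (4), the quantities in (a) deviate from their means by at most $C\mu\chi$. Part (b) is matrix Bernstein for the symmetric dilation, with variance $Cd/\nu$ and scale $C/\nu$.

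For (c), the functional $\Xi\mapsto(\mathcal A\Xi)_{ij}$ has squared norm at most $C\mu d$, while $\operatorname{av}(\mathcal A\Xi)^2\le C\|\Xi\|^2$. Matrix Bernstein applies with variance and scale both $C\mu/(\pi m)$.

For (d), consider a side with $s$ vertices and $k$ opposite vertices. The variables $|g_a|^2$ are independent, with means at most $C\varepsilon^2/k$. By (4), all are at most $C\varepsilon^2(\log d)/k$ with the required probability. Chernoff's bound for the truncated variables gives
$$
\operatorname{av}_a|g_a|^2\le \frac{C\varepsilon^2}k\Big(1+\frac{\log^2d}s\Big)\le C\delta^2,
$$
because $ks=md$. ∎

For vectors $u,u'$ on opposite sides, parts (a) and (b) imply
$$
\operatorname{av}[W_{ab}u_a^2]\le C\|u\|^2,\qquad \operatorname{av}[W_{ab}u_au'_b]\le(\operatorname{av}u)(\operatorname{av}u')+C\chi\|u\|\|u'\|. \tag{7}
$$

For a small constant $c_0$, define
$$
\mathcal B=\{\theta:\|\theta-\theta^*\|_\infty\le c_0/\sqrt\mu\},\qquad L_P(\theta)=L(\theta)+\tfrac12\|P(\theta-\theta^*)\|^2 .
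$$

**Lemma 8.** *On $\mathcal G_0$, for all $\theta\in\mathcal B$ and all $\Xi,\Xi'$:*

- *(i) $|\operatorname{av}[\ell'(\theta)q(\Xi,\Xi')]|\le C(\chi+\sqrt\mu\|\theta-\theta^*\|_\infty)\|\Xi\|\|\Xi'\|$;*
- *(ii) $\nabla^2L_P(\theta)\succeq cI$;*
- *(iii) $PT_\theta=T_{\theta^*}$, and $\operatorname{av}[W(\mathcal A_\theta\Xi)^2]\ge c\operatorname{dist}(\Xi,T_\theta)^2$.*

*Proof.* Part (i) follows from Lemma 7(b), (7) and $|\Theta_{ab}-\Theta^*_{ab}|\le C\sqrt\mu\|\theta-\theta^*\|_\infty$.

Next, $|(\mathcal A_\theta\Xi-\mathcal A\Xi)_{ab}|\le c_0(|\Xi_a|+|\Xi_b|)$. Together with (6) and Lemma 7(a),(c), this gives
$$
\operatorname{av}[W(\mathcal A_\theta\Xi)^2]+\|P\Xi\|^2\ge\tfrac14\|\Xi\|^2. \tag{8}
$$
The Hessian form of $L$ is $\operatorname{av}[Wf'(\Theta)(\mathcal A_\theta\Xi)^2+2\ell'q(\Xi,\Xi)]$, so (ii) follows from (i) and (8).

By (8), $P$ is injective on $T_\theta$. Both tangent spaces have dimension $r(r+1)$, so $PT_\theta=T_{\theta^*}$. Choose $\Xi^0\in T_\theta$ with $P\Xi^0=P\Xi$, and apply (8) to $\Xi-\Xi^0$. ∎

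## Appendix B. A Stationary Point and Its Expansion

Work on $\mathcal G_0$, and let $\hat\theta$ minimize $L_P$ over $\mathcal B$. In this appendix, write $\Delta=\hat\theta-\theta^*$, $\Delta z_b=\hat z_b-z_b^*$ and $\rho=\|\Delta\|_\infty$. Strong convexity and Lemma 7(d) give $\|\Delta\|\le C\delta$.

### B.1 Leave-one-out decoupling

**Lemma 9.** *Fix a vertex $a$ and deterministic $1$-Lipschitz maps $\Upsilon_b$ on $\{|s|\le c_0/\sqrt\mu\}$ with $\Upsilon_b(0)=0$. Let $\xi$ be $G$ or $W-1$. On $\mathcal G_0$, outside an event of probability $Ce^{-t}$,*
$$
|\operatorname{av}_b\xi_{ab}\Upsilon_b(\Delta_b)|\le Ct(\sqrt\mu\,\delta\lambda+\mu\lambda^2\rho).
$$

*Proof.* Form $L^{(a)}$ from $L_P$ by deleting the likelihood terms at $a$ and fixing $\theta_a=\theta^*_a$. Let $\theta^{(a)}=\theta^*+\Delta^{(a)}$ be a measurable minimizer over the remaining coordinates of $\mathcal B$. It is independent of the data at $a$.

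Deleting these terms lowers the Hessian by at most $C\mu/(\pi m)$, so $L^{(a)}$ is strongly convex on $\mathcal G_0$. Put $\Gamma=\|\hat\theta_{-a}-\theta^{(a)}_{-a}\|$. Since $\mathcal B$ is a product set, the variational inequalities for the two minimizers give
$$
\Gamma\le C\|\nabla_{-a}L_P(\hat\theta)-\nabla L^{(a)}(\hat\theta_{-a})\|\le\frac{C\sqrt\mu}m\Big\{\big(\operatorname{av}_b\ell'_{ab}(\hat\theta)^2\big)^{1/2}+\rho\Big\}.
$$
The term $\rho$ comes from the penalty, through (5).

Applying (4) to orthogonal vectors gives $\operatorname{av}_bG_{ab}^2\le Ct\varepsilon^2$ and $\operatorname{av}_b\xi_{ab}^2\le Ct/\nu$. Also $\operatorname{av}_bW_{ab}^2\le C/\pi$. Hence
$$
\Gamma\le Cm^{-1}(\sqrt{\mu t}\,\varepsilon+\mu\nu^{-1/2}\rho). \tag{9}
$$

By Cauchy–Schwarz, replacing $\Delta_b$ with $\Delta_b^{(a)}$ in the target average costs at most $C\sqrt{t/\nu}\,\Gamma$. Furthermore,
$$
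\|\Delta^{(a)}\|\le C\delta+\Gamma,\qquad \max_b|\Delta_b^{(a)}|\le\rho+\sqrt{k_a}\,\Gamma .
$$
Applying (4) conditionally on $\theta^{(a)}$ therefore bounds the new average by
$$
C\big(\sqrt t\,\lambda\delta+t\lambda^2\rho+\sqrt{t/\nu}\,\Gamma\big).
$$
Substitute (9). ∎

**Lemma 10.** *On an event $\mathcal G\subset\mathcal G_0$ of probability at least $1-Cd^{-10}$,*
$$
\rho\le C\delta\sqrt{\mu+\log d},\qquad\nabla L(\hat\theta)=0,\qquad P\Delta=0 .
$$
*On $\mathcal G$, outside an event of probability $Ce^{-t}$, we also have*
$$
|\Delta_a|\le C\delta\sqrt{\mu+t},\qquad |\operatorname{av}_b\xi_{ab}\Upsilon_b(\Delta_b)|\le C\sqrt\mu\,t\,\delta\lambda. \tag{10}
$$

*Proof.* Strong convexity in the single block $a$ gives $|\Delta_a|\le C|\nabla_aL_P(\theta_a^*,\hat\theta_{-a})|$. Using (5),
$$
|\Delta_a|\le C\Big\{|g_a|+|\operatorname{av}_bG_{ab}\Delta z_b|+\sqrt\mu\operatorname{av}_bW_{ab}(1+|z_b^*|)|\Delta_b|+\sqrt\mu\,\delta\Big\}.
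$$
By (4), $|g_a|\le C\delta\sqrt t$. Write $W=1+(W-1)$, and apply Cauchy–Schwarz and Lemma 9. Since $\mu^{3/2}\sqrt t\,\lambda\le1$, we obtain
$$
|\Delta_a|\le C\delta\sqrt{\mu+t}+C\mu^2t\lambda^2\rho. \tag{11}
$$

Take $t=11\log d$ and a union bound over the vertices. The last term can be absorbed, which proves the bound on $\rho$. Substituting that bound into (11) and Lemma 9 proves (10).

Now $\rho\le C\sqrt\mu\chi<c_0/\sqrt\mu$, so $\hat\theta$ is interior and $\nabla L(\hat\theta)=-P\Delta$. Choose $\Xi\in T_{\hat\theta}$ with $P\Xi=P\Delta$, using Lemma 8(iii). Then $0=\langle\nabla L(\hat\theta),\Xi\rangle=-\|P\Delta\|^2$. ∎

### B.2 The linear expansion

Let $\mathsf H=\nabla^2L(\theta^*)$ and $\bar{\mathsf H}=\mathbb E\mathsf H$, so that
$$
(\mathsf H\Delta)_a=\operatorname{av}_b\{W_{ab}w_{ab}(\mathcal A\Delta)_{ab}z_b^*-G_{ab}\Delta z_b\}.
$$
We have $|\hat\Theta_{ab}-\Theta^*_{ab}|\le C\sqrt\mu(|\Delta_a|+|\Delta_b|)$ and $|f''|\le C/\mu$. Expanding $\nabla L(\hat\theta)=0$ thus gives
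$$
\mathsf H\Delta=g-\varrho,\qquad |\varrho_a|\le C\sqrt\mu\operatorname{av}_bW_{ab}(|\Delta_a|^2+|\Delta_b|^2). \tag{12}
$$

**Lemma 11.** *Let $\alpha$ be deterministic, with $\|\alpha\|\le C$ and $\|\alpha\|_\infty\le C\sqrt\mu$. On $\mathcal G$, outside an event of probability $Ce^{-t}$, we have $|\langle\alpha,\Delta\rangle|\le C\mu t\delta\lambda$.*

*Proof.* Put $\beta=(\bar{\mathsf H}+P)^{-1}\alpha$. By (6), $\|\beta\|\le C$. The identity
$$
\bar H_a\beta_a=\alpha_a-\operatorname{av}_bw_{ab}z_b^*z_a^{*\top}\beta_b-(P\beta)_a
$$
then gives $\|\beta\|_\infty\le C\sqrt\mu$. Since $P\Delta=0$, equation (12) yields
$$
\langle\alpha,\Delta\rangle=\langle\beta,g\rangle-\langle\beta,\varrho\rangle-\langle(\mathsf H-\bar{\mathsf H})\beta,\Delta\rangle .
$$

The first term equals $\operatorname{av}[G\,\mathcal A\beta]$. By (4), its absolute value is at most
$$
C\varepsilon\Big\{\sqrt{\frac t{np}}+\frac{\mu t}{\sqrt\nu\,np}\Big\}\le C\mu t\delta\lambda .
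$$
By (7) and (12), the second term is at most $C\mu\delta^2$ in absolute value.

For the third, write $(\mathsf H-\bar{\mathsf H})\beta=\sum_{ij}\{(W_{ij}-1)c_{ij}-G_{ij}c'_{ij}\}$, with deterministic vectors satisfying
$$
\|c_{ij}\|\le \frac{C\sqrt{\mu d}\,|(\mathcal A\beta)_{ij}|}{np},\qquad \|c'_{ij}\|\le\frac{\sqrt d\,(|\beta_i|+|\beta_j|)}{np}.
$$
Their squared norms sum to at most $C\mu/m$, and each norm is at most $C\mu^{3/2}/(m\sqrt d)$. By (4), $\|(\mathsf H-\bar{\mathsf H})\beta\|\le C\sqrt\mu\,t\lambda$. Multiply by $\|\Delta\|\le C\delta$. ∎

Block $a$ of (12) reads
$$
H_a\Delta_a-g_a=\operatorname{av}_bG_{ab}\Delta z_b-\operatorname{av}_b(W_{ab}-1)w_{ab}z_b^*z_a^{*\top}\Delta_b-\operatorname{av}_bw_{ab}z_b^*z_a^{*\top}\Delta_b-\varrho_a .
$$
Apply (10) to the first two terms, with Lipschitz constants $1$ and $\mu$. Each coordinate of the third is $\sqrt\mu$ times a functional covered by Lemma 11. For the last term, $s\mapsto|s|^2$ is $2c_0/\sqrt\mu$-Lipschitz on the relevant ball, so (10) gives
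$$
|\varrho_a|\le C\sqrt\mu\{(\mu+t)\delta^2+t\delta\lambda\}.
$$
Since $H_a\succeq cI$, we conclude that on $\mathcal G$, outside an event of probability $Ce^{-t}$,
$$
|\hat\theta_a-\theta_a^*-H_a^{-1}g_a|\le C\mu^{3/2}t\delta\lambda. \tag{13}
$$

## Appendix C. Gradient Descent and Initialization

Work on $\mathcal G$. For $\gamma=(A,u)$, put $|\gamma-{\rm id}|=|A-I|+|u|$. For a small constant $c_1$, let
$$
\mathcal O=\{\gamma\hat\theta:|\gamma-{\rm id}|\le c_1\}.
$$
On this set, $\|\gamma\hat\theta-\hat\theta\|\asymp|\gamma-{\rm id}|$. Its points are stationary for $L$ and have sup norm at most $\frac32\sqrt\mu$.

### C.1 Contraction

**Lemma 12.** *There is $c_2>0$ with the following property. If $\theta\in\mathcal K$, $\|\theta-\hat\theta\|\le c_2$, and $\bar\theta$ is a nearest point of $\mathcal O$, then $\Xi=\theta-\bar\theta$ satisfies*
$$
\langle\nabla L(\theta),\Xi\rangle\ge c\|\Xi\|^2,\qquad\|\nabla L(\theta)\|\le C\|\Xi\|.
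$$

*Proof.* For small $c_2$, the point $\bar\theta=\gamma\hat\theta$ is in the relative interior of $\mathcal O$. Hence $\Xi\perp T_{\bar\theta}$. The linear part $\gamma'$ of $\gamma$ is well conditioned, maps $T_{\hat\theta}$ onto $T_{\bar\theta}$, and satisfies $\mathcal A_{\bar\theta}\gamma'=\mathcal A_{\hat\theta}$. Lemma 8(iii) therefore gives
$$
\operatorname{av}[W(\mathcal A_{\bar\theta}\Xi)^2]\ge c\|\Xi\|^2. \tag{14}
$$

By stationarity and the mean value theorem, there are $\bar w_{ab}\in[\kappa_\psi^{-1},1]$ such that, for every $\Xi'$,
$$
\langle\nabla L(\theta),\Xi'\rangle=\operatorname{av}[W\bar w\,(\Theta-\bar\Theta)\,\mathcal A_\theta\Xi']+\operatorname{av}[\ell'(\hat\theta)\{q(\Xi,\Xi')+q(\Xi',\Xi)\}]. \tag{15}
$$
By Lemmas 8(i) and 10, the last term is at most $C\mu\chi\|\Xi\|\|\Xi'\|$ in absolute value.

Take $\Xi'=\Xi$ and write $q=q(\Xi,\Xi)$. Entrywise,
$$
(\Theta-\bar\Theta)\mathcal A_\theta\Xi=(\mathcal A_{\bar\theta}\Xi+q)(\mathcal A_{\bar\theta}\Xi+2q)\ge\tfrac12(\mathcal A_{\bar\theta}\Xi)^2-3q^2 .
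$$
Since $\|\Xi\|_\infty\le4\sqrt\mu$, (7) gives $\operatorname{av}[Wq^2]\le\|\Xi\|^4+C\mu\chi\|\Xi\|^2$. With (14), this proves the first claim.

For the second, put $\omega_a=1+|z_a^*|+|\Xi_a|$, so that $\|\omega\|\le C$ and $\|\omega\|_\infty\le C\sqrt\mu$. Up to a constant, the first term of (15) is bounded by terms of two forms:
$$
\operatorname{av}[W_{ab}\,\omega_a|\Xi_a|\,\omega_b|\Xi'_b|],\qquad \operatorname{av}[W_{ab}|\Xi_a||\Xi'_a|\,\omega_b^2].
$$
By (7), the first is at most $C(1+\mu\chi)\|\Xi\|\|\Xi'\|$. In the second, Lemma 7(a) handles the part $1+|z_b^*|^2$ of $\omega_b^2$. By (7), the part $|\Xi_b|^2$ contributes at most $(\|\Xi\|^2+C\mu\chi)\|\Xi\|\|\Xi'\|$. ∎

### C.2 Proofs of Theorems 1 and 2

The iteration commutes with rotations, so assume $\|\theta^0-\theta^*\|\le c_\star$. The projection is nonexpansive and $\mathcal O\subset\mathcal K$. As long as $\|\theta^t-\hat\theta\|\le c_2$, Lemma 12 gives
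$$
\operatorname{dist}(\theta^{t+1},\mathcal O)\le(1-c\eta)\operatorname{dist}(\theta^t,\mathcal O),\qquad \|\theta^{t+1}-\theta^t\|\le C\eta\operatorname{dist}(\theta^t,\mathcal O).
$$
The total path length is at most $C(c_\star+\delta)$. For small $c_\star$, the condition therefore holds at every step by induction.

Since $\|\cdot\|_\infty\le\sqrt d\,\|\cdot\|$, the projection is inactive after $C\log d$ steps. At time $T$, some gauge image $\theta'$ of $\theta^T$ satisfies $\|\theta'-\hat\theta\|_\infty\le\varepsilon/d\le\delta\lambda$.

It remains to center, balance and rotate $\theta'$. Put $\Delta'=\theta'-\theta^*$ and
$$
e=|\operatorname{av}_i\Delta_i'z_i^{*\top}|+|\operatorname{av}_j\Delta'_jz_j^{*\top}|+\|\Delta'\|^2 .
$$
Centering uses a shift of size $O(e)$. The resulting Gram matrices $S_1,S_2$ both equal $S+O(e)$. They are balanced by the positive definite matrix $A$ with
$$
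A^2=S_1^{-1/2}(S_1^{1/2}S_2S_1^{1/2})^{1/2}S_1^{-1/2}=I+O(e).
$$
The optimal rotation is then the polar factor of $2S+O(e)$, which is $I+O(e)$. Centered balanced factorizations are unique up to rotation. Hence
$$
\|\Delta-\Delta'\|\le Ce,\qquad\|\Delta-\Delta'\|_\infty\le C\sqrt\mu\,e .
$$
On $\mathcal G$ we have $e\le C\delta$, so Lemma 10 proves Theorem 1. Outside an event of probability $Ce^{-t}$, Lemma 11 gives $e\le C\mu t\delta\lambda$, so (13) proves Theorem 2. ∎

### C.3 Proof of Proposition 4

Let $U=\Theta^0-\Theta^*$. The truth is feasible, so $\|U\|_{\rm fac}\le2\mu$. Tensoring a factorization with itself gives $\|U\circ U\|_{\rm fac}\le4\mu^2$. For any matrices $B,V$,
$$
|\operatorname{av}[B\circ V]|\le\|B\|_{\rm op}\|V\|_{\rm fac}/\sqrt{np}.
$$
Approximate optimality, (3) and Lemma 7(b) give
$$
\frac1{2\kappa_\psi}\operatorname{av}[W\circ U\circ U]\le\operatorname{av}[G\circ U]+\chi\le C\mu\chi .
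$$
Applying Lemma 7(b) to $U\circ U$ now gives $\operatorname{av}[U\circ U]\le C\mu^2\chi$.

Taking column means and centering are contractions, and rank-$r$ truncation at most doubles the Frobenius error. We use Lemma 5.14 of Tu et al. (2016): if $M_1,M_2$ have rank $r$ and $\|M_1-M_2\|_{\rm op}\le\sigma_r(M_1)/2$, then their balanced factors have squared Frobenius distance at most $C\|M_1-M_2\|_{\rm F}^2/\sigma_r(M_1)$ after a common rotation. Apply it to the centered matrices divided by $\sqrt{np}$. The final projection cannot increase the error. ∎

## Appendix D. Proof of Theorem 5

Constants may now depend on $\mu$. Put
$$
\delta_d=\varepsilon/\sqrt d,\qquad \varsigma=\delta_d\sqrt{\log m},\qquad\lambda'=\lambda+\chi\sqrt{m/d}.
$$
Then $\varsigma=o(\chi)$, $\varsigma\le\lambda'\le2\chi$ and $\lambda'\to0$. Call a short-side random vector $U$ *negligible* if
$$
\|U\|_\infty=O_P(\chi\varsigma),\qquad \|U\|=O_P(\delta_d),\qquad |U_a|+\operatorname{av}_{a'}|U_{a'}|=O_P(\lambda'\delta_d)\ \text{ for each }a .
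$$
It suffices to show that $(\check\Delta_a-H_a^{-1}g_a)_a$ is negligible.

### D.1 The pilot and the groups

We may restrict to an event of probability tending to one on which:

- Theorem 1 holds for the pilot;
- Lemma 7(a),(c), and hence Lemma 8(iii), hold with the normalized mask $Z$ in place of $W$;
- $\operatorname{av}_aZ_{ab}z_a^*z_a^{*\top}\succeq\frac34I$ and $|\operatorname{av}_b(Z_{ab}-1)w_{ab}z_b^*z_b^{*\top}|\le C\lambda'$ at all vertices, by Hoeffding's inequality.

Moments below are conditional on $Z$ and the pilot data. Under this conditioning, the entries with $Z_{ab}=2$ retain their original independent laws.

Algorithm 2 commutes with rotations of the pilot, so assume that the pilot is aligned with $\theta^*$. Choose the gauge image $\theta^\dagger=\gamma\theta^*$ with $\Pi(\theta^\dagger-\tilde\theta)=0$. On the short side it equals $\theta_a^*+Bz_a^*$, where
$$
B=\operatorname{av}_a[(\tilde\theta_a-\theta_a^*)\tilde z_a^\top]\,(\operatorname{av}_az_a^*\tilde z_a^\top)^{-1}=O(\delta).
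$$
Thus, on both sides,
$$
\|\theta^\dagger-\tilde\theta\|\le C\delta,\qquad\|\theta^\dagger-\tilde\theta\|_\infty\le C\delta\sqrt{\log d}\le C_1\chi .
$$
Put $s_b=\theta_b^\dagger-\tilde\theta_b$ and $\epsilon_a=\lambda'+|\theta_a^\dagger-\tilde\theta_a|$. Then $\|\epsilon\|\le C\lambda'$ and $\|\epsilon\|_\infty\le C\chi$. By Theorem 2, $\epsilon_a=O_P(\lambda')$ for each $a$.

To construct the groups, fix $b$ and let $r'=\dim z_a$. The available vertices satisfy $m^{-1}\sum\tilde z_a\tilde z_a^\top\succeq I/4$. After any $cm$ of them are removed, this matrix is still at least $I/8$.

Choose $r'$ available vectors in turn, each farthest from the span of those already chosen. Each distance is at least $8^{-1/2}$. The vectors are bounded, so this tuple has least singular value at least $c$. Remove it and repeat, obtaining $N\asymp m$ disjoint tuples. Assign $\lfloor N(2^{-l}+K^{-1})/2\rfloor$ tuples to $J_l$. Since $m\ge C\log d$, this proves (1).

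### D.2 Bounds for the power series

Fix a small constant $\rho_*$. For $F(s)=\sum_\alpha F_\alpha s^\alpha$, let
$$
\|F\|_*=\sum_\alpha|F_\alpha|\rho_*^{|\alpha|}.
$$
This norm is submultiplicative and bounds $|F(s)|$ for $|s|\le\rho_*$. For vectors and matrices, sum the norms of the entries. The $i$th coordinate of $\mathsf D$ maps $s^\alpha$ to $(\alpha_i/|\alpha|)s^{\alpha}/s_i$, so $\|\mathsf DF\|_*\le\|F\|_*/\rho_*$.

Let $\phi$ be within $2C_1\chi$ of the pilot in sup norm. By (3), the series $\mathsf Dh_{ab}$ is Lipschitz in $\phi_a$ for $\|\cdot\|_*$, and
$$
\|\mathsf Dh_{ab}-\tilde w_{ab}\tilde z_a\|_*\le C(\rho_*+\chi).
$$
By (1), $\|A_l-I\|_*\le1/2$. Consequently,
$$
\|F_{ab}\|_*+\|A_l^{-1}\|_*\le C,\qquad\|\mathsf T_lF\|_*\le C|\hat\varphi_l|\,\|F\|_*. \tag{16}
$$

If two such candidates differ by $\Xi$, put $\Lambda_b=\operatorname{av}_aW_{ab}|\Xi_a|$ and $\bar W_l=\operatorname{av}_{a\in J_l}W_{ab}$. Since $|J_l|\ge cm2^{-l}$, the corresponding changes, denoted by $\partial$, satisfy
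$$
\|\partial F_{ab}\|_*\le C(|\Xi_a|+\|\Xi\|),\quad \|\partial A_l^{-1}\|_*\le C2^l\|\Xi\|,\quad |\partial\hat\varphi_l|\le C\min\{2^l\Lambda_b,\bar W_l\|\Xi\|_\infty\}. \tag{17}
$$
At $\phi=\tilde\theta$ we have $\nabla F_{ab}(0)=0$. Hence
$$
|\nabla F_{ab}(0)|\le C\epsilon_a\quad\text{at }\phi=\theta^\dagger. \tag{18}
$$

### D.3 Bias and noise at the truth

Take $\phi=\theta^\dagger$. Then $\xi_{ab}=G_{ab}+W_{ab}h_{ab}(s_b)$, so $\mathbb E\hat\varphi_l=A_l(s_b)s_b$. The operators $\bar{\mathsf T}_l=\mathbb E\mathsf T_l$ therefore satisfy
$$
F(s_b)=F(0)+(\bar{\mathsf T}_lF)(s_b)\quad\text{for every }F.
$$
Iterate this identity, starting with $F_{ab}$, which vanishes at zero. The operators $\mathsf T_1,\dots,\mathsf T_K$ are independent because the groups are disjoint. We obtain the exact formula
$$
h_{ab}(s_b)-\mathbb E\hat h_{ab}=(\bar{\mathsf T}_K\cdots\bar{\mathsf T}_1F_{ab})(s_b).
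$$
Since $|s_b|\le C(\varepsilon\wedge\chi)$ and $\chi$ is small, (16) gives
$$
|h_{ab}(s_b)-\mathbb E\hat h_{ab}|\le(C|s_b|)^K\le C\varepsilon d^{-2}. \tag{19}
$$

Write $u_l=|\hat\varphi_l(\theta^\dagger)|$. Since $\nu|J_l|\ge1$, expanding fourth moments gives
$$
\|u_l\|_{L^4}\le C(|s_b|+\varepsilon|J_l|^{-1/2})\le C\chi,\qquad\|\bar W_l\|_{L^4}\le C\quad(l\ge1). \tag{20}
$$
For $l=0,1,2$, the same calculation gives $\|u_l\|_{L^4}\le C(|s_b|+\delta)$. By (16) and independence,
$$
\Big\|\max_a|\hat h_{ab}|\Big\|_{L^2}\le C\|u_0\|_{L^2}+\sum_{l\ge1}C^l\prod_{i=1}^l\|u_i\|_{L^2}\le C(|s_b|+\delta). \tag{21}
$$

Let $g_a^Z=\operatorname{av}_bZ_{ab}G_{ab}z_b^*$. Then
$$
\begin{aligned}
\Phi_a(\theta^\dagger)-g^Z_a={}&\operatorname{av}_bZ_{ab}\{G_{ab}(\tilde z_b-z_b^*)+(W_{ab}-1)h_{ab}(s_b)\tilde z_b\}\\
&-\operatorname{av}_bZ_{ab}\{\hat h_{ab}-h_{ab}(s_b)\}\tilde z_b .
\end{aligned}
$$
The first average is centered and has second moment at most $C\lambda^2\delta_d^2$. By (4) with $t=2\log m$, its maximum over $a$ is $O_P(\chi\varsigma)$.

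The summands of the second average are independent over $b$. By (19) and (21), its second moment is at most $C\delta_d^2/m$. By Nemirovski's inequality, its maximum is $O_P(\varsigma/\sqrt m)$.

Since $m^{-1/2}\le\lambda$, the vector $\Phi(\theta^\dagger)-g^Z$ is negligible. Second moments and (4) also give $|g_a^Z|+\|g^Z\|=O_P(\delta_d)$ and $\|g^Z\|_\infty=O_P(\varsigma)$.

### D.4 Linearization

Define
$$
Q(\Xi)=\Phi(\theta^\dagger+\Xi)-\Phi(\theta^\dagger)+\mathsf M_0\Xi .
$$
We claim that, with probability tending to one, simultaneously for all $a$ and all $\|\Xi\|_\infty\le C_1\chi$,
$$
|Q_a(\Xi)|\le C(\epsilon_a+\|\Xi\|_\infty)(|\Xi_a|+\|\Xi\|). \tag{22}
$$
We use Lemma 7(a), which also gives $\operatorname{av}_b\Lambda_b^2\le C\|\Xi\|^2$.

First omit the sum over $l\ge1$ in (2). The change in $\xi_{ab}$ equals $-W_{ab}w'_{ab}\tilde z_b^\top\Xi_a$, where $|w'_{ab}-\tilde w_{ab}|\le C(\epsilon_a+\|\Xi\|_\infty)$. Replacing $w'$ by $\tilde w$ costs at most the right side of (22).

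Next replace $W$ by $1$. This changes the coefficient of $\Xi_a$, and the coefficient of each $\Xi_{a'}$ inside $\operatorname{av}_{a'}$, by an average over $b$ of independent centered variables. By (4), all these changes are $O(\sqrt{\log d/(\nu d)})=O(\lambda')$. What remains is exactly $-(\mathsf M_0\Xi)_a$.

Now consider the sum over $l\ge1$. Put $u'_l=u_l+C\bar W_l\|\Xi\|_\infty$. Telescoping each product and using (16)–(18), its change is at most
$$
C\epsilon_a\Lambda_b+(|\Xi_a|+\|\Xi\|)\sum_{l\ge1}C^l\prod_{i=1}^lu'_i+\Lambda_b\sum_{l\ge2}C^l\sum_{j=1}^l\ \prod_{1\le i\le l,\,i\ne j}u'_i .
$$
The first factor of each product has index $1$ or $2$. Bound it by
$$
(\lambda+\|\Xi\|_\infty)(u_i/\lambda+C\bar W_i),
$$
and bound every other factor by $u_i+C\chi\bar W_i$. The change is then at most
$$
C\epsilon_a\Lambda_b+(\lambda+\|\Xi\|_\infty)(|\Xi_a|+\|\Xi\|+\Lambda_b)V_b ,
$$
where the variables $V_b$ are independent and do not depend on $a$ or $\Xi$.

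By (20) and independence of the groups, $\|V_b\|_{L^4}\le C(1+|s_b|/\lambda)$. Hence $\operatorname{av}_bV_b^2$ has bounded mean and variance at most $C(\log d)^2/d$. It is at most $C$ with probability tending to one. Averaging over $b$ and applying Cauchy–Schwarz proves (22).

### D.5 The iteration

The quadratic form of $\mathsf M_0$ is the minimum of $\operatorname{av}[Z\tilde w(\mathcal A_{\tilde\theta}\Xi)^2]$ over the long-side components of $\Xi$. Lemma 8(iii) for the mask $Z$ bounds it below by $c\|\Xi-\Pi\Xi\|^2$. Thus $\mathsf M\succeq cI$.

Write $\mathsf M=\tilde H-\mathsf R$, where $\tilde H$ is block diagonal with
$$
\tilde H_a=\operatorname{av}_bZ_{ab}\tilde w_{ab}\tilde z_b\tilde z_b^\top=H_a+O(\epsilon_a).
$$
The last estimate holds for all $a$ with probability tending to one, by (4) and Section D.1. The operator $\mathsf R$ has a bounded kernel: $(\mathsf RU)_a=\operatorname{av}_{a'}R_{aa'}U_{a'}$ with $|R_{aa'}|\le C$. The identity
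$$
\mathsf M^{-1}-\tilde H^{-1}=\tilde H^{-1}(\mathsf R+\mathsf R\mathsf M^{-1}\mathsf R)\tilde H^{-1}
$$
and Cauchy–Schwarz show that this difference also has a bounded kernel. In particular,
$$
|(\mathsf M^{-1}U)_a|\le C(|U_a|+\operatorname{av}_{a'}|U_{a'}|). \tag{23}
$$

Since $\Pi(\theta^\dagger-\tilde\theta)=0$, the error $\Xi=\phi-\theta^\dagger$ is updated by
$$
\Xi\leftarrow\mathsf M^{-1}\{\Phi(\theta^\dagger)+Q(\Xi)\}.
$$
By (22) and (23), the map $\mathsf M^{-1}Q$ at least halves each of $\|\Xi\|_\infty$, $\|\Xi\|$ and $|\Xi_a|+\|\Xi\|$. Also $\|\Phi(\theta^\dagger)\|_\infty=o_P(\chi)$. With probability tending to one, the iterates therefore remain in $\{\|\Xi\|_\infty\le C_1\chi\}$. After $T-1$ steps,
$$
\|\Xi\|_\infty=O_P(\varsigma),\qquad|\Xi_a|+\|\Xi\|=O_P(\delta_d).
$$
By (22) and the bounds on $\epsilon$, the vector $Q(\Xi)$ is then negligible. By (23), $\mathsf M^{-1}$ preserves negligibility.

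The vectors $g_a^Z$ are conditionally independent and centered, and $\mathsf M$ is conditionally fixed. By the bounded kernel, $(\mathsf M^{-1}-\tilde H^{-1})g^Z$ has coordinatewise second moments at most $C\delta_d^2/m$. Its sup norm is $O_P(\varsigma/\sqrt m)$ by Nemirovski's inequality. It is therefore negligible, as is $((\tilde H_a^{-1}-H_a^{-1})g^Z_a)_a$.

Finally, $|\gamma-{\rm id}|\le C\delta$. We conclude that
$$
(\gamma^{-1}\phi^{(1)})_a=\theta_a^*+H_a^{-1}g_a^Z+\text{negligible}. \tag{24}
$$

### D.6 Combining the folds

The normal equations for least squares give
$$
\operatorname{Al}(\gamma_1\phi,\gamma_2\phi')=\gamma_2\operatorname{Al}(\phi,\phi').
$$
Gauge transformations also commute with averaging. Hence $\check\Delta$ is unchanged if we put both fold estimates in the form (24).

Let $\phi=\theta^*+U$ and $\phi'=\theta^*+U'$, where each error is zero or has an expansion of that form. Then $\operatorname{Al}(\phi,\phi')_a=\phi_a+Bz_a(\phi)$, with
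$$
|B|\le C\{|\operatorname{av}_a(U'_a-U_a)z_a^{*\top}|+\|U\|^2+\|U'\|^2\}=O_P(\lambda'\delta_d).
$$
Indeed, given the mask and $Z$, the leading terms are independent and centered over $a$, so their average is $O_P(\delta_d/\sqrt m)$.

Both the alignment between folds and the alignment with $\theta^*$ thus add negligible vectors. Since $(g^Z+g^{2-Z})/2=g$, the theorem follows. ∎

## Appendix E. Limit Laws and the Lower Bound

**Proof of Corollary 6.** The score $g_a$ has covariance $\varepsilon^2\bar H_a/k_a$. Its Lyapunov ratio is $O((\nu k_a)^{-1/2})=o(1)$, and $H_a-\bar H_a=o_P(1)$. Thus $H_a^{-1}g_a$ has the asserted limit.

The remainder in Theorem 2, divided by $\varepsilon/\sqrt{k_a}$, is $O_P(\sqrt{k_a/(mD)})$. This tends to zero in all the cases assigned to Algorithm 1. Theorem 5 covers the remaining case. ∎

**Proof of Proposition 3.** The Kullback–Leibler divergence from the law under $\theta^{[a]}$ to the law under $\theta^*$ is at most
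$$
Ck\eta_0^2/\varepsilon^2\le\tfrac14\log s .
$$
By Fano's inequality, every rule for identifying $a$ errs with probability at least $1/2$ for some $a$.

Suppose that $\phi',\phi''\in\phi+\mathcal T(\phi)$ were within sup distance $c'\eta_0$ of $\theta^{[a]}$ and $\theta^{[a']}$, respectively, with $a\ne a'$. Their difference lies in $\mathcal T(\phi)=\mathcal T(\phi')$, where $\|\cdot\|_\infty\le C\|\cdot\|$. However,
$$
\|\phi'-\phi''\|_\infty\ge(1-2c')\eta_0,\qquad\|\phi'-\phi''\|\le(2c'+\sqrt{2/s})\eta_0 .
$$
This is impossible for small $c'$ and large $s$. An estimator with error below $c'\eta_0$ therefore identifies $a$, and the claim follows. ∎
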